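# A short proof that a differentiability space need not be PI-rectifiable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schioppa constructed a doubling metric measure space on which every Hilbert-valued Lipschitz map is differentiable almost everywhere, but which has disconnected tangents and is purely PI-unrectifiable. We give a short, elementary proof of this theorem. Our space is a subset of $\mathbb R^3\times c_0$ given by one formula, and differentiability follows from the inequalities of Bessel and Hardy.

## 1. Introduction

A *PI space* is a complete metric space with a doubling measure that supports a Poincaré inequality. Cheeger [C] proved Rademacher's theorem in PI spaces. Cheeger and Kleiner [CK] extended it to Banach targets with the Radon–Nikodym property (RNP). Conversely, differentiability for all RNP targets forces a space to be covered, up to a null set, by countably many pieces of PI spaces (Bate–Li [BL], Eriksson-Bique [E]). Schioppa [S] showed that differentiability for real, or even Hilbert, targets does not. We reprove his theorem in the following form.

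Given a Lipschitz map $\pi:X\to\mathbb R^3$ and a Banach space $Y$, call $f:X\to Y$ *differentiable at $p$* if there is a unique linear map $D:\mathbb R^3\to Y$ with
$$f(q)-f(p)=D(\pi(q)-\pi(p))+o(d(p,q))\qquad(q\to p).$$

**Theorem.** *There are a compact metric space $(X,d)$, a Borel probability measure $\mu$ on $X$, and a $1$-Lipschitz map $\pi:X\to\mathbb R^3$ with the following properties.*

1. *The measure $\mu$ is doubling.*
2. *Every Lipschitz map $X\to\ell^2$ is differentiable $\mu$-a.e. In particular, $X$ is a differentiability space of analytic dimension $3$.*
3. *At $\mu$-a.e. point, $X$ has a pointed Gromov–Hausdorff tangent that is disconnected.*
4. *$X$ is purely PI-unrectifiable: no Borel set $S\subset X$ with $\mu(S)>0$ has a bi-Lipschitz embedding $\phi$ into a PI space $(Z,\nu)$ such that $\phi_\#(\mu|_S)\ll\nu$.*
5. *Let $Y$ be one of the RNP spaces $\ell^\alpha$, $3<\alpha<\infty$, or $(\bigoplus_m\ell^\infty_m)_{\ell^1}$. Then some Lipschitz map $X\to Y$ is non-differentiable $\mu$-a.e.*

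Parts 2–4 contain the main statement (TritanopeExa) of [S], where the embeddings in part 4 are isometric and measure preserving. Parts 1 and 5 contain its supplementary assertions.

**Previous proofs.** I know of two, and they are the two examples cited in the recent paper [CES].

- Schioppa [S] takes an inverse limit of cube complexes with metrics defined by chains. He constructs paths with jumps and controls the jumps by piecewise harmonic approximation. This needs boundary regularity, and separate energy bounds for real and Hilbert targets. The failure of RNP differentiability is deduced from [BL].
- Bate and Wald [BW] develop a general theory of the shortcut metrics of Le Donne, Li and Rajala [LLR] and apply it to Laakso spaces [L]. They use the differentiability theory of the underlying PI space, and a quantitative differentiation theorem proved by harmonic approximation. They obtain more than Schioppa's theorem. Their spaces are Ahlfors $s$-regular ($s>2$) and have analytic dimension one. Differentiability holds for $\alpha$-uniformly convex targets when $\alpha<s$. It fails for $\ell^\alpha$ when $\alpha>s$, and for all non-superreflexive targets.

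**What is new.** The contribution is the proof, together with a variant of Schioppa's space designed for it.

- The distance is given by a formula, so no chains or paths need to be analysed to prove differentiability.
- Harmonic approximation is replaced by averaging over random signs. The key estimate (6) follows from orthogonality and one integration by parts, and it treats real and Hilbert targets together.
- No differentiability theory on metric spaces is used. The map in part 5 is explicit.

The geometric idea is Schioppa's: double three-dimensional cells, bring the two centres close together, and sum an energy over scales. Binary labels that can be switched at staggered locations come from Laakso [L]. The existence of a threshold exponent for $\ell^\alpha$ was discovered in [BW]. I do not reprove the refinements of [BW] concerning Ahlfors regularity, dimension one, or general non-superreflexive targets.

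**Standard facts used.** Apart from basic measure theory, the proof uses three facts.

- **(R)** Lipschitz maps from a cube in $\mathbb R^3$ to $\mathbb R$ or $\ell^2$ are differentiable Lebesgue-a.e. [BeL, Chapter 6].
- **(D)** For a doubling measure, almost every point $p$ of a Borel set $S$ is a density point [HKST, §3.4]. At such a point, $\operatorname{dist}(q,S)=o(d(p,q))$ as $q\to p$. Indeed, a ball $B(q,\varepsilon d(p,q))$ carries a fixed proportion of the measure of $B(p,2d(p,q))$, so it must eventually meet $S$.
- **(Q)** A PI space is quasiconvex: there is $L$ such that any two points $z,z'$ are joined by a curve of length at most $L\,d(z,z')$ (Semmes; see [HKST, Theorem 8.3.2]). This is used only in part 4.

## 2. The space

Throughout, $|\cdot|$ is the **maximum norm** and balls are closed. Let $\lambda$ be Lebesgue measure on $Q=[0,1]^3$. Let $\Omega=\{-1,1\}^{\mathbb N}$ carry the fair coin-tossing measure $\mathbb P$, with expectation $\mathbb E$. Write $\sigma_n\omega$ for $\omega$ with its $n$-th sign reversed.

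For $n\ge1$ put
$$r_n=2^{-n^2},\qquad \eta_n=2^{-k}\ \text{ if }8^k\le n<8^{k+1},\qquad a_n=\eta_nr_n .$$
Thus $n^{-1/3}\le\eta_n\le2n^{-1/3}$. Also $a_n$ is an integer multiple of $r_{n+1}$, and
$$r_n\ge a_n\ge 2^{-n}r_n=2^{n+1}r_{n+1}.\tag{1}$$
Define $1$-Lipschitz functions from $Q$ to $[0,r_n]$ by
$$\rho_n(x)=\operatorname{dist}(x,2r_n\mathbb Z^3),\qquad h_n=\min\{a_n+\rho_n,\ r_n-\rho_n\}.$$

Divide $Q$ into grid cubes of side $r_n$, called *$n$-cells*. After a translation and coordinate reflections, each $n$-cell is $[0,r_n]^3$ with $\rho_n(x)=|x|$. So, for $0\le t\le 1$, the set $\{\rho_n\le tr_n\}$ fills the fraction $t^3$ of each $n$-cell.

For $(x,\omega)\in Q\times\Omega$ let
$$[x,\omega]=\big(x,\ \omega_1h_1(x),\ \omega_2h_2(x),\ \dots\big)\in\mathbb R^3\times c_0 .$$

**Definition.** $X$ is the set of all points $[x,\omega]$, with the supremum metric $d$. The measure $\mu$ is the image of $\lambda\times\mathbb P$, and $\pi[x,\omega]=x$.

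The map $(x,\omega)\mapsto[x,\omega]$ is continuous, so $X$ is compact. It sends sets of full measure to sets of full measure, since each contains a $\sigma$-compact set of full measure. As the $h_n$ are $1$-Lipschitz,
$$d([x,\omega],[y,\tau])=\max\Big\{|x-y|,\ \sup_{n:\ \omega_n\ne\tau_n}\big(h_n(x)+h_n(y)\big)\Big\},\tag{2}$$
where $\sup\emptyset=0$. In particular, each *sheet* $\{[x,\omega]:x\in Q\}$ is an isometric copy of $Q$.

Geometrically, the sheets of $\omega$ and $\sigma_n\omega$ are glued along the walls $\{\rho_n=r_n\}$. Over the lattice points $\{\rho_n=0\}$ they come within $2a_n$ of each other without touching.

**Lemma 1.** *Almost every $x\in Q$ is* typical, *meaning that $x$ is an interior point of $Q$ and*

- **(T1)** *$h_n(x)>0$ for all $n$, and $r_{n+1}/h_n(x)\to0$;*
- **(T2)** *the set $G(x)=\{n:\rho_n(x)\le a_n\}$ is infinite.*

*Proof.* The walls are null sets. By (1),
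$$\lambda\{h_n<2^{n+1}r_{n+1}\}=\lambda\{\rho_n>(1-2^{-n})r_n\}\le3\cdot2^{-n}.$$
The first Borel–Cantelli lemma gives (T1).

The set $A_n=\{\rho_n\le a_n\}$ fills the same fraction $\eta_n^3\ge1/n$ of every $n$-cell, while $A_1,\dots,A_{n-1}$ are unions of $n$-cells. So the $A_n$ are independent and $\sum\lambda(A_n)=\infty$. The second Borel–Cantelli lemma gives (T2). ∎

## 3. Doubling

**Lemma 2.** *For every $x\in Q$ and $r>0$, at most four indices $n$ satisfy $r<h_n(x)\le2r$.*

*Proof.* Let $m$ be the largest such index, so that $r<r_m$. Any other such index $n$ has $r_n\ge a_n\ge4r_m>4r$ by (1). Hence $r_n-\rho_n(x)\le2r$. This means that some coordinate of $x$ is within $2r$ of the set $W_n$ of odd multiples of $r_n$.

If $n'<n$, then $W_{n'}\subset2r_n\mathbb Z$, so $\operatorname{dist}(W_{n'},W_n)\ge r_n>4r$. Each of the three coordinates therefore accounts for at most one index $n<m$. ∎

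**Proof of part 1.** Fix $p=[x,\omega]$ and put
$$M(r)=\lambda(Q\cap B(x,r))\cdot2^{-\#\{n:\ h_n(x)>r\}}>0 .$$
This is the measure of the set of $(y,\tau)$ such that $|y-x|\le r$ and $\tau_n=\omega_n$ whenever $h_n(x)>r$. By (2),
$$\mu(B(p,r))\le M(r)\le\mu(B(p,3r)).$$
Lemma 2 gives $M(2r)\le2^3\cdot2^4M(r)$. Hence
$$\mu(B(p,2r))\le M(2r)\le2^{21}M(r/4)\le2^{21}\mu(B(p,r)).\qquad∎$$

## 4. Differentiability

We need a form of Hardy's inequality. Its constant does not depend on $a_n$, and this is the reason for working in dimension three.

**Lemma 3.** *If $v:Q\to\mathbb R$ is Lipschitz and vanishes where $h_n=0$, then*
$$\int_Q\frac{v^2}{h_n^2}\,d\lambda\le12\int_Q\sum_{i=1}^3(\partial_iv)^2\,d\lambda .$$

*Proof.* It suffices to treat one $n$-cell $[0,r]^3$, where $r=r_n$. Write $x=t\theta$ with $t=|x|$ and $|\theta|=1$. Then $dx=t^2\,dt\,d\theta$, where $d\theta$ is area on the three faces of $[0,1]^3$ that do not contain $0$.

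Fix $\theta$. The function $g(t)=v(t\theta)$ is Lipschitz and $g(r)=0$. Since $h_n(t\theta)\ge\min\{t,r-t\}\ge t(r-t)/r$,
$$\int_0^r\frac{g(t)^2}{h_n(t\theta)^2}\,t^2\,dt\le J:=\int_0^rg(t)^2\frac{r^2}{(r-t)^2}\,dt<\infty .$$
Now $r^2/(r-t)^2$ is the derivative of $rt/(r-t)$, and $g(t)^2\,rt/(r-t)$ tends to $0$ at both endpoints. Integration by parts and Cauchy–Schwarz give
$$J=-2\int_0^r\frac{r\,g(t)}{r-t}\;t\,g'(t)\,dt\le2J^{1/2}\Big(\int_0^rg'(t)^2t^2\,dt\Big)^{1/2}.$$
So $J\le4\int_0^rg'(t)^2t^2\,dt$. Finally, $g'(t)^2\le3\sum_i\partial_iv(t\theta)^2$ for a.e. $(t,\theta)$. Integrate over $\theta$. ∎

**Proof of part 2.** Let $f:X\to\ell^2$ be $1$-Lipschitz, and write $f(x,\omega)$ for its value at $[x,\omega]$.

*Step 1: averaging over signs.* For $n\ge0$, let $f_n(x,\omega)$ be the average of $f(x,\omega)$ over $\omega_{n+1},\omega_{n+2},\dots$. For $n\ge1$ put
$$v_n(x,\omega)=\|f_n(x,\omega)-f_{n-1}(x,\omega)\|=\tfrac12\|f_n(x,\omega)-f_n(x,\sigma_n\omega)\| .$$
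By (2), $f$ is $1$-Lipschitz in $x$. Reversing $\omega_n$ changes it by at most $2h_n(x)$. Altering any set of signs after the $n$-th changes it by at most $2r_{n+1}$. Averaging these bounds gives
$$v_n(\cdot,\omega)\text{ is $1$-Lipschitz},\qquad v_n\le h_n,\qquad\|f-f_n\|\le2r_{n+1}.\tag{3}$$
If $n$ is the first index at which $\tau$ and $\omega$ differ, then $f_n(y,\tau)=f_n(y,\sigma_n\omega)$. Therefore
$$\|f(y,\tau)-f(y,\omega)\|\le2v_n(y,\omega)+4r_{n+1}.\tag{4}$$

*Step 2: the key estimate.* Fix $x,y\in Q$. The sequence $f_n(y,\cdot)-f_n(x,\cdot)$ is a martingale bounded by $|x-y|$. Its increments are orthogonal in $L^2(\Omega;\ell^2)$, and the $n$-th increment has norm at least $|v_n(y,\omega)-v_n(x,\omega)|$ at $\omega$. Bessel's inequality gives
$$\sum_n\mathbb E\,|v_n(y,\omega)-v_n(x,\omega)|^2\le|x-y|^2.\tag{5}$$

Each $v_n$ depends on finitely many signs. So, by (R), at a.e. $x$ all the functions $v_n(\cdot,\omega)$ are differentiable. At such an $x$, take $y=x+te_i$ in (5), divide by $t^2$ and let $t\to0$. By Fatou's lemma, $\sum_n\mathbb E\,(\partial_iv_n)^2\le1$ for $i=1,2,3$. By (3), Lemma 3 applies to each $v_n(\cdot,\omega)$, and we obtain
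$$\mathbb E\int_Q\ \sum_n\Big(\frac{v_n}{h_n}\Big)^2d\lambda\le36.\tag{6}$$
In particular, $v_n/h_n\to0$ almost everywhere on $Q\times\Omega$.

*Step 3: the derivative along a sheet is a derivative on $X$.* Fix $\omega$ such that $v_n(x,\omega)/h_n(x)\to0$ for a.e. $x$. Almost every $\omega$ has this property. By Egorov's theorem, almost all of $Q$ is covered by countably many compact sets $K$, on each of which $v_n(\cdot,\omega)\le\varepsilon_nh_n$ for some numbers $\varepsilon_n\in[0,1]$ tending to $0$.

Fix such a $K$. Since $v_n(\cdot,\omega)$ and $h_n$ are $1$-Lipschitz,
$$v_n(y,\omega)\le\varepsilon_nh_n(y)+2\operatorname{dist}(y,K)\qquad\text{for all }y\in Q.\tag{7}$$
Almost every $x\in K$ is typical, is a density point of $K$, and is a point where $f(\cdot,\omega)$ has a derivative $D$. We show that $f$ is then differentiable at $p=[x,\omega]$.

Let $q=[y,\tau]$ and $s=d(p,q)\to0$. Since $|y-x|\le s$,
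$$f(y,\omega)-f(x,\omega)=D(y-x)+o(s).$$
It remains to show that $f(y,\tau)-f(y,\omega)=o(s)$. We may assume $\tau\ne\omega$. Let $n$ be the first index at which they differ. By (4) and (7),
$$\|f(y,\tau)-f(y,\omega)\|\le2\varepsilon_nh_n(y)+4\operatorname{dist}(y,K)+4r_{n+1}.$$
By (2), $h_n(x)+h_n(y)\le s$. Since every $h_k(x)$ is positive, this forces $n\to\infty$ as $s\to0$. So the first term is $o(s)$. The second is $o(s)$ by (D). The third is $o(h_n(x))$ by (T1), and hence $o(s)$.

Thus $D$ is a derivative of $f$ at $p$. It is unique, because it is determined by the restriction of $f$ to the sheet of $\omega$.

Finally, the set of differentiability points is Borel. Indeed, fix a countable dense set $\mathcal A$ of linear maps $\mathbb R^3\to\ell^2$. Then $f$ is differentiable at $p$ exactly when, for every $j$, there are $A_j\in\mathcal A$ and $k$ such that
$$\|f(q)-f(p)-A_j(\pi(q)-\pi(p))\|\le d(p,q)/j\quad\text{whenever }d(p,q)<1/k.$$
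(Restricting to a sheet shows that such $A_j$ converge.) The displayed condition is closed in $p$. Fubini's theorem now completes the proof. ∎

## 5. Disconnected tangents and unrectifiability

Let $p=[x,\omega]$ with $x$ typical. For $n\in G(x)$, choose $b_n\in2r_n\mathbb Z^3$ with $|x-b_n|\le a_n$, and put $p_n=[x,\sigma_n\omega]$. Then
$$0<d(p,p_n)=2h_n(x)\le4a_n.\tag{8}$$
For each fixed $R>0$, the following hold for all large $n\in G(x)$.

- **(a)** The cube $B(x,Ra_n)$ lies in $Q$, and $h_n(y)=a_n+|y-b_n|$ on it.
- **(b)** If $[y,\tau]\in B(p,Ra_n)$, then $\tau_k=\omega_k$ for all $k<n$.

Statement (a) holds because $x$ is an interior point and $a_n/r_n\to0$. For (b), (T1) gives $c>0$ with $h_k(x)\ge cr_{k+1}$ for all $k$. So, for large $n$, we have $h_k(x)\ge cr_n>Ra_n$ for every $k<n$. Now apply (2).

**Proof of part 3.** Give the set
$$T=\{(z,t)\in\mathbb R^3\times\mathbb R:\ |t|=1+|z|\}$$
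the maximum metric. It has two components, at distance $2$ from each other. Define
$$\Psi_n[y,\tau]=a_n^{-1}\big(y-b_n,\ \tau_nh_n(y)\big).$$

Fix $R$ and let $n\in G(x)$ be large. By (a), $\Psi_n$ maps $B(p,Ra_n)$ into $T$. By (b) and (1), any two points $q,q'$ of this ball satisfy
$$0\le\frac{d(q,q')}{a_n}-|\Psi_n(q)-\Psi_n(q')|\le\frac{2r_{n+1}}{a_n}\le2^{-n}.$$
The image of the ball is all of $B_T(\Psi_n(p),R)$. To reach a point $(z,t)$ there, take $y=b_n+a_nz$, $\tau_n=\operatorname{sign}t$, and $\tau_k=\omega_k$ for $k\ne n$.

Since $|\Psi_n(p)|\le2$, the points $\Psi_n(p)$ converge to some $o\in T$ along a subsequence of $G(x)$. Along this subsequence, $(X,d/a_n,p)\to(T,o)$ in the pointed Gromov–Hausdorff sense. ∎

**Proof of part 4.** Suppose that $S$, $\phi$ and $(Z,\nu)$ exist. We may assume that $S$ is compact. Let $L\ge1$ bound both the bi-Lipschitz constant of $\phi$ and the constant in (Q). By (D) and absolute continuity, there is $p=[x,\omega]\in S$ such that $x$ is typical, $p$ is a density point of $S$, and $\phi(p)$ is a density point of $\phi(S)$.

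Let $n\to\infty$ in $G(x)$. By (8) and (D), there are $q_n\in S$ with $d(q_n,p_n)=o(a_n)$. Join $\phi(p)$ to $\phi(q_n)$ by a curve of length at most $5L^2a_n$. By (D), the whole curve lies within $o(a_n)$ of $\phi(S)$.

Subdivide the curve finely, move each subdivision point to a nearest point of $\phi(S)$, apply $\phi^{-1}$, and append $p_n$. For large $n$, this gives a finite sequence from $p$ to $p_n$ inside $B(p,6L^3a_n)$, with all steps shorter than $a_n$.

The coordinate $[y,\tau]\mapsto\tau_nh_n(y)$ is $1$-Lipschitz. By (a), its absolute value is at least $a_n$ on this ball. So it cannot change sign along the sequence. But it has opposite signs at $p$ and $p_n$, a contradiction. ∎

## 6. A non-differentiable map

**Proof of part 5.** Let $Y$ be either $\ell^\alpha$ with $\alpha>3$, or the space of sequences with norm
$$\|\xi\|_Y=\sum_{k\ge0}\ \max_{8^k\le n<8^{k+1}}|\xi_n| .$$
The latter embeds linearly and isometrically in $(\bigoplus_m\ell^\infty_m)_{\ell^1}$. In both cases $\eta=(\eta_n)$ belongs to $Y$, and $\|\cdot\|_Y\le\|\cdot\|_{\ell^1}$. Put
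$$g_n=\eta_n(r_n-\rho_n),\qquad F[x,\omega]=\big(\omega_ng_n(x)\big)_{n\ge1}.$$
Each $g_n$ is $\eta_n$-Lipschitz, and $0\le g_n\le h_n$. In particular, $F:X\to Y$ is well defined.

Let $s=d([x,\omega],[y,\tau])$. Change first the signs and then the base point. By (2), and by Lemma 2 applied to each interval $(2^{-j-1}s,2^{-j}s]$,
$$\|F[x,\omega]-F[y,\tau]\|_Y\le2\sum_{n:\ h_n(x)\le s}h_n(x)+\|\eta\|_Y|x-y|\le(16+\|\eta\|_Y)\,s .$$
So $F$ is Lipschitz.

Now let $x$ be typical, $p=[x,\omega]$ and $n\in G(x)$. Then $\pi(p_n)=\pi(p)$, while by (8)
$$\frac{\|F(p_n)-F(p)\|_Y}{d(p_n,p)}\ge\frac{2\eta_n(r_n-a_n)}{4a_n}=\frac{1-\eta_n}{2}\longrightarrow\frac12 .$$
Since $p_n\to p$, the map $F$ is not differentiable at $p$. ∎

This completes the proof of the Theorem.

**Remark (the threshold $3$ is sharp).** Part 2 also holds for every $\alpha$-uniformly convex target $Y$ with $2\le\alpha<3$, such as $\ell^\alpha$. Such a space is reflexive, so (R) holds for it. Pisier [P] proved that $Y$-valued martingales satisfy
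$$\sum_n\mathbb E\|M_n-M_{n-1}\|^\alpha\le C_Y\sup_n\mathbb E\|M_n\|^\alpha.$$
This gives (5) with exponent $\alpha$, up to a constant.

In Lemma 3, put $H=t(r-t)/r$ and $J=\int_0^r|g|^\alpha H^{-\alpha}t^2\,dt$. Since $(t^2H^{1-\alpha})'\ge(3-\alpha)t^2H^{-\alpha}$, integration by parts and Hölder's inequality give
$$J\le\Big(\frac{\alpha}{3-\alpha}\Big)^\alpha\int_0^r|g'|^\alpha t^2\,dt .$$
Hence $\sum_n(v_n/h_n)^\alpha$ is integrable. Steps 1 and 3 are unchanged, after replacing $Y$ by the separable closed span of $f(X)$.
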